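\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\sing}{\mathrm{sing}}

\title[A short proof of the Poincar\'e lemma on Berkovich spaces]{A short proof of the Poincar\'e lemma for real-valued forms on Berkovich spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jell proved that $d'$-closed superforms on polyhedral complexes, and $d'$-closed real-valued forms on Berkovich spaces, are locally exact in positive degree. We derive both statements from one differentiation under the integral sign. The argument tests identities between superforms on convex subsets and does not require the contraction to preserve any polyhedron. It therefore applies to every star shaped open subset of a polyhedral complex, and not only to the polyhedrally star shaped ones.
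\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

On a Berkovich analytic space, Chambert-Loir and Ducros \cite{CLD} constructed sheaves $A^{p,q}$ of real-valued forms with differentials $d'$ and $d''$. Locally such a form comes from one of Lagerberg's superforms \cite{Lagerberg}, restricted to a polyhedral complex by way of tropicalization (see also \cite{Gubler}). The cohomological study of these forms rests on the Poincar\'e lemma of Jell. He proved it for polyhedrally star shaped open subsets of polyhedral complexes \cite[Theorem 2.16]{Jell} and deduced it for Berkovich spaces \cite[Theorems 4.5 and 4.8]{Jell}. It has since been extended to polyhedral spaces by Jell, Shaw and Smacka \cite[Theorem 3.16]{JSS}, to weakly smooth forms by Gubler, Jell and Rabinoff \cite[Section 13]{GJR}, and to quasi-smooth superforms by Mikami \cite[Proposition 3.11]{Mikami}. These extensions rely on Jell's theorem or on his method, and we are not aware of a different proof.

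The purpose of this note is to give a simpler one. The obstacle is that $d'$ commutes with the usual pullback along affine maps, but not along the contraction $(x,t)\mapsto tx$. Jell overcomes it by introducing a pullback along pairs consisting of a smooth map and a linear map, together with a criterion for this pullback to descend to polyhedral complexes. He also constructs a chain homotopy on the cylinder over a complex and shows that it is independent of coordinates and of representatives.

We need none of these constructions. We choose one representative $\alpha$ of the closed form, integrate it along rays to obtain a superform $\beta$, and differentiate. The computation uses $d'\alpha=0$ only on a cone over a convex set, and in a star shaped set such a cone is again a convex subset. This also removes the word ``polyhedrally'' from the hypothesis. On Berkovich spaces we work with germs, which makes the injectivity results \cite[Proposition 5.6]{Gubler} and \cite[Lemme 3.2.2]{CLD} used in \cite{Jell} unnecessary.

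For ordinary forms on open subsets of $\R^r$, the radial integral and its differentiation are classical \cite[Theorem 4-11]{Spivak}. Contractions which preserve a singular subset have also long been used to prove Poincar\'e lemmas on that subset \cite{Reiffen, DJZ}. Moreover, Jell's operators produce the same primitive as ours once they are written out. Our contribution is the direct verification for superforms and the weaker hypothesis that it allows.

In Section \ref{sec:complexes} we recall superforms, show that their vanishing can be tested on convex sets (Lemma \ref{lem:convex}) and prove the Poincar\'e lemma for star shaped sets (Theorem \ref{thm:star}). In Section \ref{sec:berkovich} we recall forms on Berkovich spaces and prove the Poincar\'e lemma there (Theorem \ref{thm:berkovich}), treating algebraic and analytic charts together. These proofs use only the definitions and calculus. We close with the consequence for de Rham cohomology (Corollary \ref{cor:cohomology}).

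\section{The Poincar\'e lemma on polyhedral complexes}\label{sec:complexes}

\subsection{Superforms and convex subsets}

The following definitions are those of \cite{Lagerberg, CLD, Gubler}, written without coordinates.

\begin{defn}
Let $V\subset\R^r$ be open. A \emph{superform of bidegree $(p,q)$} on $V$ is a smooth map $\alpha\colon V\to\Lambda^p(\R^r)^*\otimes\Lambda^q(\R^r)^*$. These form a vector space $A^{p,q}(V)$. We write $\alpha(x;v;w)$ for the value of $\alpha(x)$ on tuples of vectors $v=(v_1,\dots,v_p)$ and $w=(w_1,\dots,w_q)$, and $\partial_u\alpha$ for the derivative of $\alpha$ in the direction of a fixed vector $u$. The operator $d'$ is the exterior derivative in the first factor:
\begin{equation}\label{eq:d}
d'\alpha(x;v_0,\dots,v_p;w)=\sum_{i=0}^p(-1)^i(\partial_{v_i}\alpha)(x;v_0,\dots,\widehat{v_i},\dots,v_p;w).
\end{equation}
Exchanging the two factors turns $d'$ into $d''$ up to sign, so everything below has a counterpart for $d''$.
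\end{defn}

For a nonempty convex set $P\subset\R^r$ let $\A_P$ be its affine hull and $\LL_P$ the linear subspace parallel to $\A_P$. If $\gamma$ is a superform on an open set containing $P$, we write $\gamma|_P=0$ if $\gamma(x;v;w)=0$ for all $x\in P$ and all $v_i,w_j\in\LL_P$.

\begin{defn}
A \emph{polyhedral complex} $\CC$ in $\R^r$ is a finite collection of closed convex polyhedra, closed under taking faces, any two of which meet in a (possibly empty) common face. Their union is the \emph{support} $|\CC|$.

Let $\Omega\subset|\CC|$ be open. For a superform $\gamma$ on an open neighbourhood of $\Omega$ in $\R^r$ we write $\gamma|_\Omega=0$ if
\[
\gamma(x;v;w)=0\qquad\text{for all }\sigma\in\CC,\ x\in\sigma\cap\Omega\text{ and }v_i,w_j\in\LL_\sigma .
\]
The space $A^{p,q}(\Omega)$ consists of the $(p,q)$-superforms on open neighbourhoods of $\Omega$, two of them being identified if their difference $\gamma$ satisfies $\gamma|_\Omega=0$. The operator $d'$ and pullbacks along affine maps are defined on representatives, and they commute.
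\end{defn}

It makes no difference to require, as in \cite{Jell}, that the neighbourhood meets $|\CC|$ exactly in $\Omega$, since we can remove the closed set $|\CC|\setminus\Omega$ from it. The next lemma is a form of the known fact that $A^{p,q}(\Omega)$ does not depend on $\CC$ (cf.\ \cite[Section 2.1]{JSS}).

\begin{lem}\label{lem:convex}
We have $\gamma|_\Omega=0$ if and only if $\gamma|_P=0$ for every nonempty convex subset $P\subset\Omega$.
\end{lem}

\begin{proof}
Suppose that $\gamma|_\Omega=0$. The polyhedra $\sigma\in\CC$ with $P\not\subset\A_\sigma$ meet $P$ inside finitely many proper affine subspaces of $\A_P$. The points outside these subspaces are dense in the convex set $P$, and each of them lies in some $\sigma$ with $\LL_P\subset\LL_\sigma$. Hence $\gamma|_P=0$ by continuity.

For the converse, given $x\in\sigma\cap\Omega$, take for $P$ the intersection of $\sigma$ with a small ball around $x$. Then $x\in P\subset\Omega$ and $\LL_P=\LL_\sigma$.
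\end{proof}

\subsection{A $d'$-Poincar\'e lemma for star shaped sets}

A set $\Omega\subset\R^r$ is \emph{star shaped} with centre $z\in\Omega$ if it contains the segment $[z,x]$ for every $x\in\Omega$.

\begin{thm}[$d'$-Poincar\'e lemma on polyhedral complexes]\label{thm:star}
Let $\CC$ be a polyhedral complex in $\R^r$, let $\Omega\subset|\CC|$ be open and star shaped, and let $\alpha\in A^{p,q}(\Omega)$ be $d'$-closed. If $p>0$, then $\alpha=d'\beta$ for some $\beta\in A^{p-1,q}(\Omega)$. If $p=0$, then $\alpha$ is represented by a constant superform.
\end{thm}

\begin{proof}
Translate the centre to $0$ and choose a representative, again called $\alpha$, on an open set $V\supset\Omega$. The set $V'=\{x\in\R^r : [0,x]\subset V\}$ contains $\Omega$, and it is open because segments are compact. Suppose that $p>0$ and define $\beta\in A^{p-1,q}(V')$ by
\begin{equation}\label{eq:beta}
\beta(x;u;w)=\int_0^1t^{p-1}\,\alpha(tx;x,u;w)\,dt,\qquad u=(u_1,\dots,u_{p-1}).
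\end{equation}
By Lemma \ref{lem:convex} we have to show $(d'\beta-\alpha)|_P=0$ for each nonempty convex $P\subset\Omega$. The convex hull of $P\cup\{0\}$ is the union of the segments $[0,x]$ with $x\in P$, so it lies in $\Omega$. Enlarging $P$, we may thus assume $0\in P$.

Fix $x\in P$ and $v_1,\dots,v_p,w_1,\dots,w_q\in\LL_P$, and let $v^{(i)}$ be the tuple $v$ with $v_i$ omitted. We have $x\in\LL_P$ and $tx\in P$ for $t\in[0,1]$, so Lemma \ref{lem:convex} gives $d'\alpha(tx;x,v;w)=0$. By \eqref{eq:d} this says
\begin{equation}\label{eq:closed}
\frac{d}{dt}\,\alpha(tx;v;w)=\sum_{i=1}^p(-1)^{i-1}(\partial_{v_i}\alpha)(tx;x,v^{(i)};w).
\end{equation}
We now differentiate \eqref{eq:beta} under the integral sign, and then use \eqref{eq:closed} and the fact that $\alpha$ is alternating in $v$:
\begin{align*}
d'\beta(x;v;w)
&=\sum_{i=1}^p(-1)^{i-1}\int_0^1\Big(t^{p-1}\alpha(tx;v_i,v^{(i)};w)\\
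&\hspace{10em}+t^p(\partial_{v_i}\alpha)(tx;x,v^{(i)};w)\Big)\,dt\\
&=\int_0^1\Big(p\,t^{p-1}\alpha(tx;v;w)+t^p\frac{d}{dt}\,\alpha(tx;v;w)\Big)\,dt\\
&=\Big[t^p\alpha(tx;v;w)\Big]_{t=0}^{t=1}=\alpha(x;v;w).
\end{align*}
This proves the first assertion. If $p=0$, then \eqref{eq:closed} holds for the same reason, with an empty sum on the right. Thus $\alpha(x;w)=\alpha(0;w)$, and the constant superform $\alpha(0)$ represents $\alpha$ by Lemma \ref{lem:convex}.
\end{proof}

\begin{rem}
In \cite[Theorem 2.16]{Jell} the set $\Omega$ is assumed to be \emph{polyhedrally} star shaped: for a suitable choice of the complex, its intersections with the maximal polyhedra are star shaped with a common centre. Such a set is star shaped, so Theorem \ref{thm:star} contains that result. It also covers the square with two segments attached which is given in \cite[Remark 2.14]{Jell} as a star shaped set that is not polyhedrally star shaped.
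\end{rem}

\begin{cor}\label{cor:local}
For every $q$, the complex of sheaves $(A^{\bullet,q},d')$ on $|\CC|$ is exact in positive degrees. The kernel of $d'$ on $A^{0,0}$ is the constant sheaf $\underline{\R}$.
\end{cor}

\begin{proof}
A sufficiently small open ball $B$ around $z\in|\CC|$ meets only polyhedra containing $z$. Then $B\cap|\CC|$ is a union of convex sets containing $z$, and Theorem \ref{thm:star} applies to it.
\end{proof}

\section{Real-valued forms on Berkovich spaces}\label{sec:berkovich}

Throughout this section $X$ is a Berkovich analytic space over a complete non-Archimedean field $K$.

\subsection{A $d'$-Poincar\'e lemma for analytic spaces}

For an open subset $W\subset X$ and a morphism $f=(f_1,\dots,f_r)\colon W\to(\G_m^r)^{\an}$, we have the continuous map $f_{\trop}=(-\log|f_1|,\dots,-\log|f_r|)\colon W\to\R^r$. We recall both definitions of forms which occur in \cite{Jell}.

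\begin{defn}\label{def:forms}
(i) (\cite[Section 3]{CLD}, see also \cite[Section 3]{Liu}.) A \emph{chart} $(W,f,Q)$ consists of $W$ and $f$ as above and a compact set $Q\supset f_{\trop}(W)$ which is the support of a polyhedral complex. A chart $(W',f',Q')$ \emph{refines} it if $W'\subset W$ and $f|_{W'}=g\circ f'$, where $g$ is a homomorphism of tori followed by a translation, and the affine map $\psi$ induced by $g$ sends $Q'$ into $Q$. The sheaf $A_X^{p,q}$ is associated with the presheaf
\[
W\longmapsto\varinjlim_{(f,Q)}A^{p,q}(Q),
\]
the transition maps being the pullbacks $\psi^*$.

(ii) (\cite[Sections 4 and 5]{Gubler}.) Let $K$ be algebraically closed and let $X$ be the analytification of a variety. Here one uses the charts $(W,f,Q)$ in which $f$ is the canonical embedding of a very affine Zariski open subset $U$ into a torus, $Q$ is open in the tropical variety $f_{\trop}(U^{\an})$, and $W=f_{\trop}^{-1}(Q)$. The tropical variety is the support of a polyhedral complex. A \emph{refinement} is a chart with $U'\subset U$ and $W'\subset W$, and it comes with a canonical affine map $\psi\colon Q'\to Q$. A section of $A^{p,q}_X$ is given by a cover by charts together with superforms on the sets $Q$ which are compatible on overlaps. Two such families are identified if their pullbacks to a common refinement of the covers agree.

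In both cases $d'$ is computed in charts.
\end{defn}

\begin{rem}\label{rem:germs}
Fix $x\in X$ and consider only charts with $x\in W$. Write $[\gamma]$ for the germ at $x$ defined by $\gamma\in A^{p,q}(Q)$. Either definition gives the following.
\begin{enumerate}
\item[(a)] Every germ has the form $[\gamma]$. We have $d'[\gamma]=[d'\gamma]$, and $[\psi^*\gamma]=[\gamma]$ for every refinement.
\item[(b)] If $[\gamma]=0$, then $\psi^*\gamma=0$ for some refinement.
\item[(c)] Given a neighbourhood $\Omega$ of $f_{\trop}(x)$ in $Q$, there is a refinement with $Q'\subset\Omega$ for which $\psi$ is the inclusion.
\end{enumerate}
Indeed, (a) holds by construction. In case (ii), statement (b) is the equivalence relation on families, read at a member of the refined cover which contains $x$. In case (i) it is the usual description of zero in a filtered limit. That description applies because two charts are refined by their product, and because two transition maps $\psi_1^*,\psi_2^*\colon A^{p,q}(Q)\to A^{p,q}(Q')$ become equal on replacing $Q'$ by $Q'\cap\{\psi_1=\psi_2\}$, which still contains $f'_{\trop}(W')$. For (c), intersect $Q$ with a small box around $f_{\trop}(x)$, closed in case (i) and open in case (ii), and intersect $W$ with the preimage of the open box.
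\end{rem}

\begin{thm}[$d'$-Poincar\'e lemma on Berkovich spaces]\label{thm:berkovich}
In either setting of Definition \ref{def:forms}, every $d'$-closed form of bidegree $(p,q)$ with $p>0$ on an open subset of $X$ is locally $d'$-exact. In other words, the complex of sheaves
\[
0\to A_X^{0,q}\xrightarrow{d'}A_X^{1,q}\xrightarrow{d'}A_X^{2,q}\xrightarrow{d'}\cdots
\]
is exact in positive degrees. For $q=0$ it is a resolution of $\underline{\R}$.
\end{thm}

\begin{proof}
We use (a), (b) and (c) of Remark \ref{rem:germs}. By (a), a $d'$-closed germ at $x$ can be written as $[\gamma]$ with $\gamma\in A^{p,q}(Q)$ and $[d'\gamma]=0$. By (b) we may refine the chart so that $d'\gamma=0$ on $Q$. If $p>0$, Corollary \ref{cor:local} gives $\gamma=d'\beta$ near $f_{\trop}(x)$, and by (c) we may assume that this holds on all of $Q$. Then $[\gamma]=d'[\beta]$.

If $p=q=0$, the same argument shows that the germ is given by a constant. A nonzero constant has nonzero germ by (b).
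\end{proof}

If $X$ has dimension $n$, then $A_X^{p,q}=0$ for $p>n$ \cite{CLD}. The complex above then ends with $A_X^{n,q}\to0$, which is how it is written in \cite{Jell}.

\subsection{De Rham cohomology in bidegree $(p,0)$}

The cohomological consequence follows by the standard sheaf theoretic argument, as in \cite{Jell}.

\begin{cor}\label{cor:cohomology}
If $X$ is good, Hausdorff and paracompact, then
\[
H^p\big(A_X^{\bullet,0}(X),d'\big)\cong H^p(X,\underline{\R})\qquad\text{for all }p.
\]
If $X$ is moreover locally contractible, then these groups are isomorphic to $H^p_{\sing}(X,\R)$. Both statements apply to the analytification of a variety.
\end{cor}

\begin{proof}
Every open cover of such a space has a subordinate partition of unity in $A_X^{0,0}$ (\cite[Proposition 3.3.6]{CLD}, or \cite[Proposition 5.10]{Gubler} in the algebraic setting). So the resolution of $\underline{\R}$ in Theorem \ref{thm:berkovich} consists of fine sheaves, and it computes $H^*(X,\underline{\R})$. On a paracompact, locally contractible Hausdorff space this agrees with singular cohomology \cite[Chapter III, Theorem 1.1]{Bredon}. The analytification of a variety is good, Hausdorff and paracompact, and it is locally contractible by \cite[Theorem 14.4.1]{HL}.
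\end{proof}

\begin{rem}
The comparison of sheaf cohomology with singular cohomology concerns only the topological space $X$ and is independent of the Poincar\'e lemma. In \cite[Theorem 4.8]{Jell} it is stated without a local hypothesis on $X$. We have included one because the theorem of \cite{Bredon} invoked there requires homological local connectedness. The finiteness theorems of \cite[Sections 3 and 4.2]{Jell} use the Poincar\'e lemma only through its statement, and we do not repeat their proofs.
\end{rem}

\end{document}
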